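# SCHEDULING A MULTICLASS QUEUE WITH MANY SERVERS AND GENERAL SERVICE TIMES: ASYMPTOTIC OPTIMALITY IN HEAVY TRAFFIC

Claude

*Autonomous unpublished manuscript*

Several classes of impatient customers share $n$ identical servers in the Halfin–Whitt regime. A scheduler minimizes a discounted cost of the diffusion-scaled numbers in queue and in service. Atar, Mandelbaum and Reiman solved this problem asymptotically for exponential service and patience times and work-conserving policies. We solve the nonpreemptive problem for arbitrary class-dependent service time distributions with finite mean, and for general patience distributions.

The optimal cost converges to the value of a control problem for a stochastic Volterra equation. It is asymptotically attained by review policies that use the ages of the customers in service. Among work-conserving policies this holds for every continuous cost of polynomial growth, convex or not. For a class of coercive costs it also holds when deliberate idling is allowed. Idling is asymptotically useless for linear holding costs, but it can help for quadratic ones. The asymptotic equivalence of preemptive and nonpreemptive scheduling fails for general service times.

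**Contents**

1. Introduction
2. The controlled system in the QED regime and its Volterra approximation
3. Stochastic control of the Volterra equation
4. Asymptotic optimality
5. Further research

Appendix

## 1. Introduction

We study a pool of $n$ servers shared by $k$ customer classes. Each class has its own renewal arrival process, service time distribution and patience distribution. The scheduler decides when to start a service, and from which queue. It sees how long each service has lasted, but not how long it will last. We determine the limit of the optimal cost as $n\to\infty$ and construct policies that attain it.

**1.1. Motivation: service times in the QED regime.** In the quality- and efficiency-driven (QED) regime of Halfin and Whitt [13], the offered load differs from $n$ by $O(\sqrt n)$. Waiting times vanish in the limit, but service times do not, so the limit depends on the whole service time distribution. An exponential assumption is therefore a real restriction. In call centers, the main application, service times have been found to be close to lognormal [9].

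**1.2. Control problems and many-server limits.** Harrison and Zeevi [15] studied the diffusion control problem for the exponential model. Atar, Mandelbaum and Reiman [6] proved asymptotic optimality among work-conserving policies. Their result for nonpreemptive policies requires a convex cost or a Hölder continuous optimal feedback.

Later work treats several server pools [4, 12], logarithmic optimality gaps [2], ergodic costs [1], general patience distributions [18] and numerical solution in high dimensions [3]. All of it assumes exponential service times.

For general service times there are diffusion-scale limit theorems under fixed disciplines [11, 17, 19, 21, 22]. Control has been studied on the fluid scale [5, 20, 24]. We know of no earlier diffusion-scale optimality theorem for this scheduling problem with general, or even phase-type, class-dependent service times.

**1.3. Main results and scope.** Theorem 1 extends the nonpreemptive optimality theorem of [6] in four directions.

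- Service times are arbitrary, with finite mean. They need not have a density or a second moment.
- Patience distributions need only be continuous near zero and differentiable at zero.
- No convexity of the cost, and no regularity of an optimal feedback, is required.
- For coercive costs, policies that idle deliberately are included.

Theorem 2 addresses the question, left at a heuristic level in [6, Section 5.1], of when work conservation is optimal. It also shows that the comparison with preemptive policies made in [6] cannot extend to general service times.

There is no finite-dimensional HJB equation in general. Moreover, when the service distribution has atoms, rapid oscillations of a control reappear undamped in the state, so weak limits of controls lose information. We instead copy a control from the queue to the limit problem, after coupling the noises in a way that respects the flow of information.

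Several ingredients have antecedents. The comparison with an infinite-server queue follows Reed [22]. The white noise in time and age appears in Kaspi and Ramanan [17]. The linear relation between abandonment and queue length is due to Dai and He [10]. Our tracking rule adapts those of [6, 12], and discrete review is in the spirit of [14]. The coupling uses the method of Berkes and Philipp [8]; see [7] for the related stability of control problems under adapted couplings.

**1.4. Organization and notation.** Section 2 contains the model and the results. Section 3 studies the limit problem, and Section 4 the queueing systems.

We write $|x|=\sum_i|x_i|$, $\mathbb 1=(1,\dots,1)'$, $e_1=(1,0,\dots,0)'$ and $\mathbb S^k=\{u\in\mathbb R^k_+:|u|=1\}$. Functions on $\mathbb R_+$ are extended by zero to negative times. Set
$$\Theta_hf=f(\cdot-h),\qquad \nu*f(t)=\int_{[0,t]}f(t-s)\,\nu(ds).$$
A distribution function $G$ is identified with its measure, and $\bar G=1-G$. We use the convention $0/0=0$.

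The norm of $L^r[0,T]$ is $\|\cdot\|_{r,T}$. The discount rate $\gamma>0$ is fixed, and $\mathbb L^r=L^r(\mathbb R_+,e^{-\gamma t}dt)$. Convolution with $\nu\ge0$ has norm at most $\int e^{-\gamma s/r}\nu(ds)$ on $\mathbb L^r$. Constants $c$ do not depend on $n$ and may change between occurrences. We drop the class index when it plays no role.

## 2. The controlled system in the QED regime and its Volterra approximation

**2.1. The stochastic model.** Class-$i$ arrivals form a renewal process $A_i^n$ with interarrival times $\check U_i(j)/\lambda_i^n$. The $\check U_i(j)$ are positive and i.i.d., with mean 1 and variance $C_i^2$. A customer abandons if its service has not started when its patience expires. Patience has distribution $F_i^n$ on $(0,\infty]$.

Within a class, customers enter service in order of arrival, and services are not interrupted. The $j$th class-$i$ customer to enter service does so at time $\tau_{ij}\in[0,\infty]$. Its service time $v_{ij}$ has distribution $G_i^n$ on $(0,\infty)$.

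The initial state is deterministic. There are $\Phi_i^{0,n}$ waiting customers of class $i$, whose patience is counted from time 0. At most $n$ customers are in service. They carry labels $j\le0$ and have ages $a_{ij}\geq 0$ with $\bar G_i^n(a_{ij})>0$. For them $\tau_{ij}=-a_{ij}$, and $v_{ij}$ has law $G_i^n$ conditioned to exceed $a_{ij}$. All interarrival, service and patience times are independent.

Let $\Phi_i^n(t)$ and $\Psi_i^n(t)$ be the numbers in queue and in service, and let $X^n=\Phi^n+\Psi^n$. Let $B_i^n(t)$ and $R_i^n(t)$ count service starts and abandonments in $[0,t]$. These processes are right continuous, and
$$B^n=\Phi^{0,n}+A^n-\Phi^n-R^n,\qquad \Phi^n\ge0,\qquad \mathbb 1\cdot\Psi^n\le n.\tag{1}$$

**2.2. Scheduling control policies.** A scheduling control policy (SCP) is a choice of the start times consistent with (1).

Put $\Lambda_i^n=-\log(1-F_i^n)$, and let $x_0>0$ be as in Assumption 1 below. Let $R_i^{n,0}$ count abandonments of customers whose patience is at most $x_0$. Let $d_{i\ell}(t)$ be the time that customer $\ell$ of class $i$ has spent in the queue by time $t$.

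**DEFINITION 1.** An SCP is *admissible* if arrivals, service starts, completions and abandonments are adapted to a filtration $(\mathcal F_t^n)$, and the following hold.

(i) For $j\ge1$, $v_{ij}$ is independent of $(\tau_{i1},v_{i1},\dots,\tau_{i,j-1},v_{i,j-1},\tau_{ij})$.

(ii) Given $\mathcal F_t^n$, the service times of the customers in service at $t$, and the interarrival times following the first arrival after $t$ in each class, are independent. The former have the laws $G_i^n$ conditioned to exceed the current ages. The latter have their original laws.

(iii) $R_i^{n,0}$ has unit jumps and compensator $\tilde R_i^n(t)=\sum_\ell\Lambda_i^n(d_{i\ell}(t)\wedge x_0)$.

Every rule based on the observed history and independent randomization is admissible; see the Appendix.

**2.3. QED scaling.** Fix exponents $1\le p<q$ with $q\ge2$. With $\rho_i$ as in the assumption below, define
$$z_i^n(t)=n^{-1/2}\Big[\sum_{j\le0}\frac{\bar G_i^n(a_{ij}+t)}{\bar G_i^n(a_{ij})}+\Phi_i^{0,n}\bar G_i^n(t)+\lambda_i^n\int_0^t\bar G_i^n(s)\,ds-n\rho_i\Big].$$

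**ASSUMPTION 1.** (i) $E\check U_i(1)^q<\infty$, $\lambda_i^n/n\to\lambda_i\in(0,\infty)$, and $G_i^n\to G_i$ in total variation. Here $G_i$ is a distribution on $(0,\infty)$ with finite mean $1/\mu_i$, and the loads $\rho_i=\lambda_i/\mu_i$ sum to 1.

(ii) For some $x_0>0$, each $\Lambda_i^n$ is continuous on $[0,x_0]$ and satisfies $\Lambda_i^n(x)\le cx$ there. Also $\Lambda_i^n(x)/x\to\theta_i\in[0,\infty)$ as $n\to\infty$ and $x\downarrow0$ jointly.

(iii) $\Phi^{0,n}=O(\sqrt n)$, the measures $n^{-1}\sum_{j\le0}\delta_{a_{ij}}$ converge weakly to $\lambda_i\bar G_i(a)\,da$, and $z^n\to z$ in $\mathbb L^q$ for some $z$.

**REMARK 1.** Part (iii) combines square-root staffing with a start near equilibrium. It can be met for every choice of the $G_i$. Suppose that $G^n=G$ and $\lambda^n=n\lambda+\sqrt n\hat\lambda$. Let $\phi\in\mathbb R_+^k$ and $\mathbb 1\cdot\psi\le0$, and put $G_i^e(t)=\mu_i\int_0^t\bar G_i$. The Appendix gives initial states for which
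$$z_i=\phi_i\bar G_i+\psi_i\bar G_i^e+\hat\lambda_i\mu_i^{-1}G_i^e.$$

The scaled processes are
$$\hat\Phi^n=\frac{\Phi^n}{\sqrt n},\quad \hat\Psi^n=\frac{\Psi^n-n\rho}{\sqrt n},\quad \hat R^n=\frac{R^n}{\sqrt n},\quad \hat A^n(t)=\frac{A^n(t)-\lambda^nt}{\sqrt n},$$
and $\hat X^n=\hat\Phi^n+\hat\Psi^n$. With $\tau^-=\max(-\tau,0)$, let
$$\hat M_i^n(t)=n^{-1/2}\sum_{j:\tau_{ij}\le t}\Big[\mathbf 1_{\{\tau_{ij}+v_{ij}>t\}}-\frac{\bar G_i^n(t-\tau_{ij})}{\bar G_i^n(\tau_{ij}^-)}\Big].$$

Write $\mathcal D_i^nf=f-G_i^n*f$ and $\mathcal D_if=f-G_i*f$. By Fubini's theorem,
$$\sum_{j\ge1,\ \tau_{ij}\le t}\bar G_i^n(t-\tau_{ij})=\mathcal D_i^nB_i^n(t).$$
Substituting (1) gives the exact identity
$$\hat X_i^n=Z_i^n+G_i^n*\hat\Phi_i^n-\mathcal D_i^n\hat R_i^n,\qquad Z_i^n:=z_i^n+\mathcal D_i^n\hat A_i^n+\hat M_i^n.\tag{2}$$
Since $\hat R_i^n$ is nondecreasing, $0\le\mathcal D_i^n\hat R_i^n\le\hat R_i^n$.

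**2.4. Work conservation and cost.** An SCP is *work conserving* if $|\hat\Phi^n|=(\mathbb 1\cdot\hat X^n)^+$ at all times. The cost of an SCP is
$$C^n=E\int_0^\infty e^{-\gamma t}L(\hat\Phi^n(t),\hat\Psi^n(t))\,dt.$$
Let $V^n$ be its infimum over admissible SCPs, and $V^n_{\rm wc}$ its infimum over the work-conserving ones.

**ASSUMPTION 2.** The function $L$ maps $\mathbb R_+^k\times\mathbb R^k$ to $\mathbb R_+$. For every $\varepsilon>0$ there is $c_\varepsilon$ such that
$$|L(y)-L(y')|\le\varepsilon(1+|y|^p)+c_\varepsilon|y-y'|^p\qquad\text{for all }y,y'.\tag{3}$$

Condition (3) holds for every continuous $L$ that is $o(|y|^p)$ at infinity, by uniform continuity on compact sets. So any continuous cost of growth order less than $q$ is covered, with a suitable $p$. By Young's inequality, (3) also holds if $|L(y)-L(y')|\le c(1+|y|+|y'|)^{p-1}|y-y'|$.

When idling is allowed we also assume that, for some $c_1,c_2>0$,
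$$L(\phi,\psi)\ge c_1|\phi|^p-c_2.\tag{4}$$
Both (3) and (4) hold for $L=\sum_ih_i\phi_i^p+h_0|\mathbb 1\cdot\psi|$ with $h_1,\dots,h_k>0$ and $h_0\ge0$. This includes linear holding costs.

**2.5. Volterra control problem.** Let $A_i$ be a driftless Brownian motion with variance rate $\lambda_iC_i^2$. Let $W_i$ be a Gaussian white noise on $(0,\infty)^2$ with intensity $\lambda_i\,ds\,G_i(da)$. All of these are independent.

We call $(A,W)$ an *$(\mathcal F_t)$-noise* if, for every $t$, its restriction to times $s\le t$ is $\mathcal F_t$-measurable and its increments after $t$ are independent of $\mathcal F_t$. Set
$$g_i(a,x)=\frac{\bar G_i(a+x)}{\sqrt{\bar G_i(a)\bar G_i(a-)}},\qquad M_i(t)=\int_{(0,t]\times(0,\infty)}g_i(a,t-s)\,W_i(ds,da),$$
and $Z_i=z_i+\mathcal D_iA_i+M_i$. The function $g_i(a,\cdot)$ is nonincreasing with values in $[0,1]$, so
$$E|M_i(t)-M_i(t')|^2\le2\lambda_i|t-t'|.\tag{5}$$
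We take a continuous version of $M$. The process $Z-z$ is Gaussian with variance $O(t)$, so $E\|Z\|_{\mathbb L^q}^q<\infty$. Define
$$(\mathcal K\Phi)_i(t)=G_i*\Phi_i(t)-\theta_i\int_0^t\bar G_i(t-s)\Phi_i(s)\,ds.$$

**DEFINITION 2.** An *admissible system* consists of a complete filtered probability space, an $(\mathcal F_t)$-noise, and a progressively measurable process $\Phi$ with paths in $L^p_{\rm loc}$, such that almost everywhere
$$X=Z+\mathcal K\Phi,\qquad \Psi=X-\Phi,\qquad \Phi\ge0,\qquad \mathbb 1\cdot\Psi\le0.\tag{6}$$
It is *work conserving* if $|\Phi|=(\mathbb 1\cdot X)^+$. Its cost is $E\int_0^\infty e^{-\gamma t}L(\Phi,\Psi)\,dt$. The infima of this cost over all admissible systems, and over the work-conserving ones, are denoted by $V$ and $V_{\rm wc}$.

We remove the constraints by a parametrization. A *control* is a measurable $\alpha=(u,w)$ with values in $\mathbb S^k\times\mathbb R^k_+$ and with $w\in L^p_{\rm loc}$. Here $w$ is a queue held on purpose, and $u$ distributes the remaining queue. For an input $f\in L^p_{\rm loc}$, consider
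$$\Phi=w+u\,(\mathbb 1\cdot(X-w))^+,\qquad X=f+\mathcal K\Phi.\tag{7}$$
Lemma 2 shows that (7) has a unique solution. We write
$$\mathcal S(f,\alpha)=(\Phi,X-\Phi),\qquad J_T(f,\alpha)=\int_0^Te^{-\gamma t}L(\mathcal S(f,\alpha)(t))\,dt.$$

A solution of (7) satisfies $|\Phi|=\max(|w|,\mathbb 1\cdot X)$. Thus $f=Z$ and a progressively measurable control give an admissible system, which is work conserving if $w=0$. Conversely, every admissible $\Phi$ arises from
$$\alpha=(e_1,\Phi)\ \text{ in general},\qquad \alpha=(\Phi/|\Phi|,0)\ \text{ under work conservation},\tag{8}$$
where we take $u=e_1$ when $\Phi=0$.

**2.6. SCPs emerging from the Volterra control problem.** Fix a horizon $T$, a step $\delta=T/N$ and a finite set $\mathbb A\subset\mathbb S^k\times\mathbb R_+^k$. Put $t_l=l\delta$, and $[f](t)=f(t_r)$ for $t\in[t_r,t_{r+1})$.

*A finite decision problem.* For $1\le l\le N$, let $\xi_l$ be the Gaussian vector with components $A_i(t_l)-A_i(t_{l-1})$ and
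$$\eta_{ilr}=\int\mathbf 1_{\{t_{l-1}<s\le t_l,\ a\ge s-t_{l-1}\}}\,g_i(a,t_r-s)\,W_i(ds,da),\qquad l\le r\le N.$$
Define a linear map $\Gamma$, from a Euclidean space to $L^\infty[0,T]$, by
$$(\Gamma\xi)_i(t)=\mathcal D_i[A_i](t)+\sum_{l\le r}\eta_{ilr},\qquad t\in[t_r,t_{r+1}).$$

Identify $\alpha=(\alpha_0,\dots,\alpha_{N-1})\in\mathbb A^N$ with the control that equals $\alpha_l$ on $[t_l,t_{l+1})$. Set $\mathcal V_N(x;\alpha)=J_T(z+\Gamma x,\alpha)$ and, recursively,
$$\mathcal V_l(x_1,\dots,x_l;\alpha_0,\dots,\alpha_{l-1})=\min_{\alpha_l\in\mathbb A}E\,\mathcal V_{l+1}(x_1,\dots,x_l,\xi_{l+1};\alpha_0,\dots,\alpha_l).\tag{9}$$

*Observed statistics.* In the queue, for $\tau_{ij}\le t\le t'$, let
$$P_{ij}(t,t')=\mathbf 1_{\{\tau_{ij}+v_{ij}>t\}}\,\bar G_i^n(t'-\tau_{ij})/\bar G_i^n(t-\tau_{ij}).$$
This is the probability, assessed at $t$, that the customer is still in service at $t'$. Let $\xi_l^n$ have components $\hat A_i^n(t_l)-\hat A_i^n(t_{l-1})$ and
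$$\eta^n_{ilr}=n^{-1/2}\sum_{j:\tau_{ij}\le t_{l-1}}\big[P_{ij}(t_l,t_r)-P_{ij}(t_{l-1},t_r)\big].$$
It is known at time $t_l$, before any decision is taken at that time.

*The review policy.* At time $t_l$, $l<N$, choose the first minimizer $\alpha_l^n$ in (9), evaluated at $\xi_1^n,\dots,\xi_l^n$ and the earlier actions. From time $T$ on use $(e_1,0)$. Denote the resulting control by $\alpha^n=(u^n,w^n)$, and define the target
$$\Phi^*=w^n+u^n(\mathbb 1\cdot(\hat X^n-w^n))^+.$$
At every event time and review time, repeat the following step as long as possible.

> If a server is idle and $\hat\Phi_i^n>\Phi_i^*$ for some $i$, start a service of the lowest such class.

After these steps, either $\hat\Phi^n\le\Phi^*$ or no server is idle. In the second case $|\hat\Phi^n|=\mathbb 1\cdot\hat X^n$. In both cases
$$|\hat\Phi^n|\le|\Phi^*|=\max(|w^n|,\mathbb 1\cdot\hat X^n).\tag{10}$$
In particular, the policy is work conserving if $\mathbb A\subset\mathbb S^k\times\{0\}$.

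**THEOREM 1.** *Let Assumptions 1 and 2 hold.*

(i) *$V^n_{\rm wc}\to V_{\rm wc}<\infty$. For every $\varepsilon>0$ there is a work-conserving review policy, with $T,N,\mathbb A$ independent of $n$, for which $\limsup_nC^n\le V_{\rm wc}+\varepsilon$.*

(ii) *If (4) also holds, then $V^n\to V$. For every $\varepsilon>0$ there is a review policy, with $T,N,\mathbb A$ independent of $n$, for which $\limsup_nC^n\le V+\varepsilon$.*

*In both cases, letting $\varepsilon\to0$ slowly with $n$ gives an asymptotically optimal sequence of SCPs.*

**THEOREM 2.** *Let Assumptions 1 and 2 hold.*

(i) *We have $V=V_{\rm wc}$ in each of the following cases.*

- (a) *$L=h\cdot\phi$ with $h\in(0,\infty)^k$.*
- (b) *$L$ is a nondecreasing function of $\phi$ alone, and $G_i(ds)\ge\theta_i\bar G_i(s)\,ds$ for all $i$.*

(ii) *For the $M/M/n+M$ queue with $\theta>\mu$ and $L=\phi^2$, we have $V<V_{\rm wc}$.*

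(iii) *There is a single-class model with hyperexponential service times and $L=\phi$ in which a work-conserving preemptive-resume policy has $\limsup_nC^n<V=\lim_nV^n$.*

Thus, in case (a), and in case (b) under (4), work-conserving review policies are asymptotically optimal among all admissible SCPs. The condition on $G_i$ in (b) always holds when there is no abandonment. For exponential service it reads $\mu_i\ge\theta_i$.

**2.7. Cases of interest.**

*Exponential service.* Assumptions 1–3 of [6] imply ours, with $q=m_U$ and $\max(m_L,1)<p<q$. The ages are irrelevant and may be chosen to satisfy Assumption 1(iii). The cost matters only on the closed set of work-conserving states, and it extends from there with the same growth.

Here $g_i(a,x)=e^{-\mu_ix}$. In the notation of [6], $z_i(t)=x_ie^{-\mu_it}+\ell_i(1-e^{-\mu_it})/\mu_i$, and (6) becomes
$$dX_i=(\ell_i-\mu_iX_i+(\mu_i-\theta_i)\Phi_i)\,dt+dA_i+W_i(dt,(0,\infty)).\tag{11}$$
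The last two terms form a Brownian motion with variance rate $\lambda_i(1+C_i^2)$. Conversely, any such Brownian motion can be completed to a noise by independent randomization. Hence $V_{\rm wc}$ equals the value $V(x)$ of [6].

By [6, Theorem 4(i)], $V(x)$ is an asymptotic lower bound for all work-conserving policies, preemptive or not. So Theorem 1(i) removes the convexity and Hölder hypotheses from the nonpreemptive optimality result in [6, Theorem 2].

*Phase-type service.* For one class, let $\bar G(t)=\pi e^{Qt}\mathbb 1$ and $\pi(a)=\pi e^{Qa}/\bar G(a)$. Then $g(a,x)=\pi(a)e^{Qx}\mathbb 1$. Therefore $X=z+Y\mathbb 1$, where the row vector $Y$ solves
$$dY=[YQ-\Phi\,\pi(Q+\theta I)]\,dt+d\tilde W,\qquad Y(0)=0.$$
The Brownian motion $\tilde W$ has covariance $\lambda[C^2\pi'\pi+\int\pi(a)'\pi(a)\,G(da)]$. The limit problem is then finite dimensional. Its covariance reflects the fact that the scheduler observes ages rather than phases.

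## 3. Stochastic control of the Volterra equation

**3.1. A priori estimates.** A direct Gronwall argument gives exponential growth, which the discount may not dominate. The next lemma avoids this, however the queue is divided among the classes.

**LEMMA 1.** *Let $U_i=\sum_{j\ge0}G_i^{*j}$ and $U=U_1*\dots*U_k$. If $f_1,\dots,f_k,h\ge0$ are locally integrable and $\sum_if_i\le h+\sum_iG_i*f_i$, then $\sum_if_i\le U*h$. Moreover, for $\beta>0$,*
$$\int e^{-\beta s}U(ds)=\prod_i\Big(1-\int e^{-\beta s}G_i(ds)\Big)^{-1}<\infty.$$

PROOF. The last formula is a product of geometric series. Let $U^{(i)}$ be the convolution of the $U_j$ with $j\ne i$. Then $U=U*G_i+U^{(i)}$ and $U^{(i)}\ge\delta_0$. Convolve the hypothesis with $U$ and cancel the terms $U*G_i*f_i$, which are finite almost everywhere. This leaves $\sum_iU^{(i)}*f_i\le U*h$. □

**LEMMA 2.** *Equation (7) has a unique solution in $L^p_{\rm loc}$. It is progressively measurable if $f$ and $\alpha$ are. Moreover:*

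(i) *There is a measure $\mathcal U$, with finite Laplace transform at every $\beta>0$, such that $|\mathcal S(f,\alpha)|\le\mathcal U*(|f|+|w|)$ for all $f,\alpha$.*

(ii) *If $\Phi$ solves (7) for $(f,\alpha)$, then*
$$\|\mathcal S(f,\alpha)-\mathcal S(f',\alpha')\|_{p,T}\le c_T\big\||f-f'|+|w-w'|+|u-u'||\Phi|\big\|_{p,T}.$$

(iii) *$J_T(f,\alpha)\le c_T(1+\|f\|_{p,T}^p+\|w\|_{p,T}^p)$, and for every $\varepsilon>0$,*
$$|J_T(f,\alpha)-J_T(f',\alpha)|\le\varepsilon(1+\|f\|_{p,T}^p+\|w\|_{p,T}^p)+c_{\varepsilon,T}\|f-f'\|_{p,T}^p.$$

(iv) *Let $\Theta_\delta\alpha$ be the delayed control, set to $(e_1,0)$ on $[0,\delta)$. Then*
$$J_T(\Theta_\delta f,\Theta_\delta\alpha)\le\delta L(0)+J_T(f,\alpha).$$

PROOF. Since $G_i(0)=0$, we can choose $\beta$ so that $\mathcal K$ has norm at most $1/2$ with respect to $\|e^{-\beta\cdot}f\|_{p,T}$. Then (7) is a fixed point equation for a contraction. The Picard iterates are causal, which gives measurability. For two sets of data,
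$$|\Phi-\Phi'|\le|f-f'|+2|w-w'|+|u-u'||\Phi|+|\mathcal K(\Phi-\Phi')|,$$
and (ii) follows.

We have $|\Phi|=\max(|w|,\mathbb 1\cdot X)\le|w|+|f|+\sum_iG_i*\Phi_i$. Lemma 1 gives $|\Phi|\le U*(|f|+|w|)$. Since $|\Psi|\le|f|+|\mathcal K\Phi|+|\Phi|$, part (i) follows.

Part (iii) follows from (i), (ii) and (3). By uniqueness, $\mathcal S(\Theta_\delta f,\Theta_\delta\alpha)=\Theta_\delta\mathcal S(f,\alpha)$, which gives (iv). □

**3.2. Cost and value.** Lemma 2(i) shows that $V\le V_{\rm wc}<\infty$. We treat the two parts of Theorem 1 together. The symbol $V_\circ$ stands either for $V_{\rm wc}$, in which case all controls have $w=0$, or for $V$, in which case (4) is assumed. Let $V_{\circ,T}$ be the corresponding infimum of $EJ_T(Z,\alpha)$.

**LEMMA 3.** (i) *$V_{\circ,T}\to V_\circ$ as $T\to\infty$.*

(ii) *$V_\circ$ is unchanged if $w$ is required to be bounded by a deterministic constant.*

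PROOF. (i) Clearly $V_{\circ,T}\le V_\circ$. Under work conservation, the cost after time $T$ is at most
$$\epsilon(T):=cE\int_T^\infty e^{-\gamma t}\big(1+(\mathcal U*|Z|)^p\big)\,dt,$$
which tends to zero.

In the other case, take $T\geq1$ and a system whose cost on $[0,T]$ is at most $V_{\circ,T}+1/T$. By (4), $E\int_0^Te^{-\gamma s}|\Phi|^p\,ds\le c$, with $c$ independent of $T$. For $S\in[T/2,T]$, use the control $(e_1,\Phi\mathbf 1_{[0,S]})$. It reproduces $\Phi$ on $[0,S]$.

Apply Lemma 2(i), and Jensen's inequality for the finite measure $e^{-\gamma r/p}\mathcal U(dr)$. The cost after $S$ is then at most
$$c\,\epsilon(T/2)+cE\iint\mathbf 1_{\{s\le S<s+r\}}\,e^{-\gamma s}|\Phi(s)|^p\,e^{-\gamma r/p}\,\mathcal U(dr)\,ds.$$
The average of the second term over $S\in[T/2,T]$ is at most $cT^{-1}\int re^{-\gamma r/p}\,\mathcal U(dr)$. So some $S$ gives total cost at most $V_{\circ,T}+o(1)$.

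(ii) Take a system of finite cost, with $w=\Phi$ as in (8). By (4), $E\|w\|^p_{\mathbb L^p}<\infty$. Truncate the components of $w$ at a level that tends to infinity. The solutions converge on bounded intervals by Lemma 2(ii). They are dominated by $\mathcal U*(|Z|+|w|)$, so the costs converge. □

**3.3. Work conservation and optimality.**

PROOF OF THEOREM 2(i). Fix an admissible $\Phi$.

In case (b), $\mathcal K$ preserves order. Take $u=\Phi/|\Phi|$. Since $(\mathbb 1\cdot X)^+\le|\Phi|$, the map $\Phi'\mapsto u(\mathbb 1\cdot(Z+\mathcal K\Phi'))^+$ preserves the set $\{0\le\Phi'\le\Phi\}$. Its fixed point is work conserving and costs no more than $\Phi$.

In case (a), change variables by
$$Y_i=\Phi_i+\theta_i\int_0^\cdot\Phi_i,\qquad (\mathcal RY)_i(t)=\theta_i\int_0^te^{-\theta_i(t-s)}Y_i(s)\,ds.$$
Then $\Phi=Y-\mathcal RY$ and $X=Z+G*Y-\mathcal RY$, with componentwise convolution. The constraints in (6) become
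$$Y\ge\mathcal RY,\qquad \mathbb 1\cdot Y\ge\mathbb 1\cdot(Z+G*Y).$$
The cost is $\sum_i\frac{\gamma h_i}{\gamma+\theta_i}E\int_0^\infty e^{-\gamma t}Y_i\,dt$, which is increasing in $Y$.

For $0\le Y'\le Y$, put
$$b=Y-\mathcal RY',\qquad s=\big(\mathbb 1\cdot(Z+G*Y'-\mathcal RY')\big)^+.$$
The constraints on $Y$ give $b\ge0$ and $s\le|b|$. Let $\Pi_i=b_i\wedge(s-b_1-\dots-b_{i-1})^+$. Then $0\le\Pi\le b$ and $|\Pi|=s$.

The map $Y'\mapsto\mathcal RY'+\Pi$ therefore preserves $\{0\le Y'\le Y\}$. It is a pointwise Lipschitz function of $G*Y'$ and $\mathcal RY'$, so it is a causal contraction as in Lemma 2. At its fixed point, $\Phi'=Y'-\mathcal RY'=\Pi$ is nonnegative and $|\Phi'|=(\mathbb 1\cdot X')^+$. This system is work conserving, and it costs no more because $Y'\le Y$. □

PROOF OF THEOREM 2(ii). Let $X^\varepsilon$ solve (11) with $\Phi=\max(\varepsilon,X^\varepsilon)$. The case $\varepsilon=0$ is the only work-conserving system. The difference $D=X^0-X^\varepsilon$ satisfies
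$$D'\ge-\mu D-(\theta-\mu)|D|+\varepsilon(\theta-\mu)\mathbf 1_{\{X^0\le0\}}.$$
By comparison, $D\ge\varepsilon D_0$, where
$$D_0(t)=(\theta-\mu)\int_0^te^{-\theta(t-s)}\mathbf 1_{\{X^0(s)\le0\}}\,ds.$$
Hence
$$V\le\frac{\varepsilon^2}{\gamma}+E\int_0^\infty e^{-\gamma t}\big((X^0-\varepsilon D_0)^+\big)^2\,dt.$$
At $\varepsilon=0$ the right side equals $V_{\rm wc}$ and has derivative $-2E\int e^{-\gamma t}(X^0)^+D_0\,dt$. This is negative, because the nondegenerate diffusion $X^0$ passes from the negative to the positive half-line with positive probability. □

## 4. Asymptotic optimality

All SCPs in this section are admissible. We use the functional central limit theorem $\hat A^n\Rightarrow A$, and the bound [6, Lemma 2]
$$E\sup_{s\le t}|\hat A^n(s)|^q\le c(1+t^{q/2}).\tag{12}$$

We also use the following consequence of Definition 1(i). Consider a sum over $j\ge1$ of bounded functions of $(\tau_{ij},v_{ij})$, each centered in $v_{ij}$ and vanishing for $\tau_{ij}>t$. It is a martingale in $j$ with at most $\Phi_i^{0,n}+A_i^n(t)$ nonzero terms. The corresponding sum over $j\le0$ has at most $n$ terms, and they are independent. By Burkholder's inequality, these sums, divided by $\sqrt n$, have $q$th moments at most $c(1+t^{q/2})$.

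**LEMMA 4.** (i) *$E\|Z^n\|^q_{\mathbb L^q}\le c$, uniformly over SCPs.*

(ii) *If $|\hat\Phi^n|\le\bar w+(\mathbb 1\cdot\hat X^n)^+$ for a constant $\bar w$, then $E\|(\hat\Phi^n,\hat\Psi^n)\|^q_{\mathbb L^q}\le c(\bar w)$.*

PROOF. Part (i) follows from (12) and the preceding remark applied to $\hat M^n$.

By (2), $|\hat\Phi^n|\le\bar w+|Z^n|+\sum_iG_i^n*\hat\Phi_i^n$. Lemma 1, applied to the $G_i^n$, bounds $\hat\Phi^n$. The constants are uniform in $n$ because $G_i^n\to G_i$.

Every abandonment not counted in $R^{n,0}$ follows a wait of at least $x_0$. So
$$R_i^n(t)\le R_i^{n,0}(t)+x_0^{-1}\int_0^t\Phi_i^n,\qquad \tilde R_i^n(t)\le c\int_0^t\Phi_i^n.\tag{13}$$
The process $\exp(R_i^{n,0}-(e-1)\tilde R_i^n)$ is a supermartingale. Hence $(R_i^{n,0}(t)-2\tilde R_i^n(t))^+$ has bounded moments, and
$$E\hat R_i^n(t)^q\le c+cE\Big(\int_0^t\hat\Phi_i^n\Big)^q.$$
This bounds $E\|\hat R^n\|^q_{\mathbb L^q}$. Now (2) bounds $\hat X^n$, and hence $\hat\Psi^n$. □

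The next three lemmas concern sequences of SCPs for which
$$\text{the random variables }\|\hat\Phi^n\|_{p,T}\text{ are tight, for every }T.\tag{14}$$
By Lemma 4 and (10), this holds for work-conserving SCPs and for review policies. Under (4), it holds whenever the costs are bounded.

**LEMMA 5.** *Under (14), uniformly on $[0,T]$ in probability,*
$$n^{-1}B_i^n(t)-\lambda_it\to0,\qquad \hat R_i^n(t)-\theta_i\int_0^t\hat\Phi_i^n\to0.$$
*Consequently,*
$$\hat X^n=Z^n+\mathcal E^n+\mathcal K\hat\Phi^n,\qquad\text{where }\|\mathcal E^n\|_{p,T}\to0\text{ in probability}.\tag{15}$$

PROOF. We have $\tilde R^n(T)=O_P(\sqrt n)$ by (13). Lenglart's inequality gives $\sup_{t\le T}|R^{n,0}-\tilde R^n|=o_P(\sqrt n)$. Hence $R^n(T)=O_P(\sqrt n)$.

A queue grows only through arrivals. So, for $x>0$ and $t\le T$,
$$\Phi_i^n(t)\le\Phi_i^{0,n}+x^{-1}\int_0^T\Phi_i^n+A_i^n(t)-A_i^n(t-x).$$
Divide by $n$, let $n\to\infty$, and then let $x\to0$. This gives $\sup_{t\le T}\Phi^n(t)=o_P(n)$. The first claim follows from (1).

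Suppose that a class-$i$ customer waits throughout $[t-x,t]\subset[0,T]$. No later arrival of that class has entered service by time $t$, so
$$A_i^n(t)-A_i^n(t-x)\le\Phi_i^n(t)+R_i^n(T).$$
For fixed $x$, the probability that this occurs for some $t$ tends to zero. Thus the longest wait up to time $T$ tends to zero in probability.

It follows that $R^n=R^{n,0}$ on $[0,T]$ with probability tending to one. By Assumption 1(ii), uniformly on $[0,T]$,
$$\tilde R_i^n(t)=(\theta_i+o_P(1))\sum_\ell d_{i\ell}(t)=(\theta_i+o_P(1))\int_0^t\Phi_i^n.$$
This proves the second claim.

Finally, (2) gives (15) with
$$\mathcal E_i^n=(G_i^n-G_i)*(\hat\Phi_i^n+\hat R_i^n)-\mathcal D_i\Big(\hat R_i^n-\theta_i\int_0^\cdot\hat\Phi_i^n\Big).$$
This tends to zero by the above and by convergence in total variation. □

**LEMMA 6.** *For each $T$ there is a function $\varpi(\delta)$, tending to zero as $\delta\to0$, such that*
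$$E\|Z-z-\Gamma\xi\|_{p,T}^p\le\varpi(\delta),\qquad \limsup_nE\|Z^n-z-\Gamma\xi^n\|_{p,T}^p\le\varpi(\delta)$$
*for every sequence of SCPs satisfying (14).*

PROOF. The difference $M_i(t_r)-\sum_{l\le r}\eta_{ilr}$ is a white noise integral over a subset of $\{a<\delta\}$. Its variance is at most $\lambda_iTG_i(\delta)$. Together with (5) and the continuity of $A$, this gives the first bound.

For the second, fix a class and omit its index. For $s<t\le T$, orthogonality gives
$$E|\hat M^n(t)-\hat M^n(s)|^2\le\frac1n\sum_{j\le0}\frac{\bar G^n(a_j+s)-\bar G^n(a_j+t)}{\bar G^n(a_j)}+\frac1nE\big[G^n*B^n(t)-G^n*B^n(s)\big].$$
By Assumption 1, $n^{-1}\sum_{j\le0}\bar G^n(a_j+t)/\bar G^n(a_j)$ converges to $\lambda\int_t^\infty\bar G$. The convergence is uniform, since the functions are monotone and the limit is continuous. By Lemma 5 and uniform integrability, $n^{-1}EB^n(t)\to\lambda t$ uniformly on $[0,T]$. So the right side is at most $2\lambda(t-s)+o(1)$, uniformly in $s,t$.

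Let $\bar\tau_j$ be the first grid point not less than $\tau_j$. We have $P_j(t_r,t_r)=\mathbf 1_{\{\tau_j+v_j>t_r\}}$ almost surely. Telescoping therefore gives
$$\hat M^n(t_r)-\sum_{l\le r}\eta^n_{lr}=n^{-1/2}\sum_{j\ge1,\ \tau_j\le t_r}\big[P_j(\bar\tau_j,t_r)-\bar G^n(t_r-\tau_j)\big].$$
The terms are martingale differences with conditional variance at most $G^n(\delta)$. The second moment of the sum is thus at most $\lambda TG(\delta)+o(1)$.

For the arrivals, (12) and the functional central limit theorem give
$$\limsup_nE\|\mathcal D^n\hat A^n-\mathcal D[\hat A^n]\|^p_{p,T}\le c\,\delta^{p/2}.$$
Also $z^n\to z$. The service terms are bounded in $L^q$, uniformly in $n$, $\delta$ and the SCP. Since $p<q$, interpolation turns the second moment bounds into the claim. □

**LEMMA 7.** *Assume (14), and fix $T$ and $N$. On an extension of the $n$th probability space there are a filtration $(\mathcal F_t)$ and an $(\mathcal F_t)$-noise, both depending on $n$, such that $\mathcal F^n_{t_l}\subset\mathcal F_{t_l}$ for $0\le l\le N$ and $\xi_l^n-\xi_l\to0$ in probability for $1\le l\le N$.*

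PROOF. *Step 1: ages.* Fix a class. Let $\nu_t^n$ be $n^{-1}$ times the counting measure of the ages of its customers in service at time $t$. For bounded continuous $f$, centering the survival indicators gives
$$\int f\,d\nu_t^n=\frac1n\sum_{j\le0}f(a_j+t)\frac{\bar G^n(a_j+t)}{\bar G^n(a_j)}+\frac1n\int_{[0,t]}(f\bar G^n)(t-s)\,dB^n(s)+o_P(1).$$
By Assumption 1 and Lemma 5, this converges in probability to $\lambda\int_0^\infty f\bar G$. The discontinuities of $\bar G$ do not matter, since they are countable and the limiting measures have densities.

*Step 2: conditional laws.* Given $\mathcal F^n_{t_{l-1}}$, the vector $(\eta^n_{lr})_r$ is a sum of independent centered vectors with entries bounded by $n^{-1/2}$. Put $x=t_r-t_{l-1}$ and $x'=t_{r'}-t_{l-1}$, so that $x,x'\ge\delta$. The conditional covariance is $\int\varphi^n\,d\nu^n_{t_{l-1}}$, where
$$\varphi^n(a)=\frac{\bar G^n(a+x)\bar G^n(a+x')}{\bar G^n(a)}\Big[\frac1{\bar G^n(a+\delta)}-\frac1{\bar G^n(a)}\Big].$$
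This is read as zero if $\bar G^n(a+\delta)=0$. Define $\varphi$ in the same way from $G$.

We have $0\le\varphi^n(a)\le\bar G^n(a+\delta)/\bar G^n(a)\le1$. For all but countably many $a$ with $\bar G(a)>0$, it follows that $\varphi^n(a_n)\to\varphi(a)$ whenever $a_n\to a$. By Step 1, the covariance converges in probability to $\lambda\int\varphi\bar G$.

When $\bar G(a+\delta)>0$,
$$\frac1{\bar G(a+\delta)}-\frac1{\bar G(a)}=\int_{(a,a+\delta]}\frac{G(db)}{\bar G(b)\bar G(b-)}.$$
The substitution $s=t_{l-1}+b-a$ now shows that $\lambda\int\varphi\bar G=E\,\eta_{lr}\eta_{lr'}$.

Let $\sigma$ be the first arrival of the class after $t_{l-1}$. Replacing $\hat A^n(t_l)-\hat A^n(t_{l-1})$ by $\hat A^n(\sigma+\delta)-\hat A^n(\sigma)$ changes it by $o_P(1)$. By Definition 1(ii), the new increments have the laws of the $\hat A_i^n(\delta)$. They are conditionally independent of each other and of the service terms.

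Lindeberg's theorem therefore shows that the conditional law of $\xi_l^n$, given $\mathcal F^n_{t_{l-1}}$, converges weakly in probability to the law of $\xi_l$.

*Step 3: coupling.* Choose an optimal coupling of these two laws for the cost $|x-y|\wedge1$, as a measurable function of the conditional law. Such a choice exists by [23, Corollary 5.22]. Its expected cost tends to zero by Step 2.

We use fresh independent uniform variables to sample from conditional laws [16, Theorem 6.10]. First sample $\xi_l$ from the coupling, given $\xi_l^n$. Then sample the increments of $(A,W)$ on $(t_{l-1},t_l]$ from their conditional law given $\xi_l$.

Let $\mathcal G_l$ be generated by $\mathcal F^n_{t_l}$ and the uniform variables used up to step $l$. The $l$th piece of noise has the correct law, is $\mathcal G_l$-measurable, and is independent of $\mathcal G_{l-1}$. For $t\in[t_l,t_{l+1})$, let $\mathcal F_t$ be the completion of the $\sigma$-field generated by $\mathcal G_l$ and the noise up to time $t$. After $T$, continue with independent noise. This construction has the required properties. □

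The last lemma shows that the review policy follows its target. We work in an integral norm, because the state may have asymptotic jumps when $G$ has atoms.

**LEMMA 8.** *Under a fixed review policy, $\|\hat\Phi^n-\Phi^*\|_{p,T}\to0$ in probability.*

PROOF. We omit the superscript $n$ on processes. Let $\bar w$ be the maximum of $|w|$ over $\mathbb A$, and put $D=|\hat\Phi-\Phi^*|$. By (10),
$$D\le2\sum_i(\Phi_i^*-\hat\Phi_i)^+.$$

Fix an integer $m$. Put $\epsilon_n=m^{-1}n^{-1/2}$ and $h=m^2\epsilon_n=mn^{-1/2}$, and define
$$\omega f(t)=\max_{0\le j\le m^2}|f(t)-f(t-j\epsilon_n)|.$$
Terms $o_P(1)$ below are for fixed $m$ and are uniform in $t\le T$. The increments of $\hat A$ over intervals of length at most $h$ are $o_P(1)$. So are those of $\hat R$, by Lemmas 4 and 5 and Hölder's inequality.

*Step 1: a pointwise bound.* Suppose that $(t-h,t]$ contains none of the times $t_0,\dots,t_N$. Fix a class $i$.

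If no class-$i$ service starts in this interval, then $\hat\Phi_i(t)\ge\lambda_im-o_P(1)$. At the same time, $\Phi_i^*(t)\le\bar w+|\hat X(t)|$.

Otherwise, let $s$ be the last such start. Starting a service does not change the target, so $\hat\Phi_i(s)>\Phi_i^*(s)-n^{-1/2}$. After $s$ the queue decreases only through abandonment. Hence
$$\Phi_i^*(t)-\hat\Phi_i(t)\le(\mathbb 1\cdot\hat X(t)-\mathbb 1\cdot\hat X(s))^++o_P(1).$$
Choose $s'=t-j\epsilon_n$ in $[s,s+\epsilon_n)$. The population grows only through arrivals, so
$$\mathbb 1\cdot\hat X(s')\le\mathbb 1\cdot\hat X(s)+|\lambda|/m+o_P(1).$$

Combining the two cases gives
$$D(t)\le2k\,[\omega\hat X(t)+H(t)]+o_P(1),\tag{16}$$
where
$$H(t)=\frac{|\lambda|}m+\big(\bar w+|\hat X(t)|-m\min_i\lambda_i\big)^+.$$

*Step 2: closing the estimate.* Call $t$ regular if $(t-2h,t]$ contains none of $t_0,\dots,t_N$. For $0\le j\le m^2$,
$$\omega\hat X(t-j\epsilon_n)\le2\omega\hat X(t)+\omega\hat X(t-h),\qquad H(t-j\epsilon_n)\le H(t)+\omega\hat X(t).$$
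At a regular $t$ we have $\omega\Phi^*(t)\le\omega\hat X(t)$. Applying (16) at the points $t-j\epsilon_n$ gives
$$\omega\hat\Phi(t)\le\omega\hat X(t)+4k\,[3\omega\hat X(t)+\omega\hat X(t-h)+H(t)]+o_P(1).$$

The irregular times have measure $O(h)$. By Lemma 4, they contribute $o_P(1)$ to the integrals of $\omega\hat\Phi$ and $D$. Write $\|f\|_\beta=\int_0^Te^{-\beta t}|f|\,dt$. For every $\beta>0$,
$$\|\omega\hat\Phi\|_\beta\le17k\|\omega\hat X\|_\beta+4k\|H\|_\beta+o_P(1).\tag{17}$$
The constants do not depend on $m$ or $\beta$.

By (15), $\hat X=\tilde Z+G*\hat\Phi$, where
$$\tilde Z_i=Z_i^n+\mathcal E_i^n-\theta_i\int_0^\cdot\bar G_i(\cdot-s)\hat\Phi_i(s)\,ds.$$
We claim that $\|\tilde Z-\Theta_{h_n}\tilde Z\|_{1,T}\to0$ in probability whenever $h_n\to0$. For $\mathcal E^n$ this follows from (15). For the integral term it follows from $\|\bar G_i-\Theta_{h_n}\bar G_i\|_{L^1}\le2h_n$. For $Z^n$, apply Lemma 6 with an arbitrarily fine grid. For each grid, $z+\Gamma\xi^n$ is tight in a finite-dimensional subspace of $L^p[0,T]$, on which translation is continuous. This proves the claim.

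Since $\omega$ involves a fixed number of translates, $\|\omega\tilde Z\|_\beta=o_P(1)$. Also $\omega(G_i*f)\le G_i*\omega f$. Therefore
$$\|\omega\hat X\|_\beta\le\Big(\sum_i\int e^{-\beta s}G_i(ds)\Big)\|\omega\hat\Phi\|_\beta+o_P(1).$$
Choose $\beta$, independently of $m$, so that the factor in parentheses is at most $1/(34k)$. Together with (17) and (16), this gives
$$\|D\|_\beta\le c\|H\|_\beta+o_P(1),$$
with $c$ independent of $m$.

By Lemma 4, $\sup_nE\|H\|_\beta\to0$ as $m\to\infty$. Hence $\|D\|_{1,T}\to0$ in probability. Since $\|D\|_{q,T}$ is tight, interpolation completes the proof. □

PROOF OF THEOREM 1. *The lower bound.* Take a sequence of SCPs in the class under consideration. We may pass to a subsequence along which $C^n$ converges to a finite limit $C$. Then (14) holds. We show that $V_\circ\le C$.

Fix $T$, and define $\alpha^n=(u^n,w^n)$ from $\hat\Phi^n$ as in (8). By (15),
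$$(\hat\Phi^n,\hat\Psi^n)=\mathcal S(Z^n+\mathcal E^n,\alpha^n).$$
The variables $Y^n=\|w^n\|^p_{p,T}$ have bounded means. Indeed, they vanish under work conservation, and otherwise (4) applies. Now
$$\sum_{j\ge0}2^jP(Y^n>2^j)\le2EY^n.$$
Given $\varepsilon\in(0,1)$, the pigeonhole principle therefore gives $K\ge1$ and a further subsequence along which $KP(Y^n>K)\le\varepsilon$.

Let $\tilde\alpha^n$ be obtained by setting $w^n(t)$ to zero whenever $\int_0^t|w^n|^p>K$. It agrees with $\alpha^n$ on $[0,T]$ when $Y^n\le K$, and $\|\tilde w^n\|^p_{p,T}\le K$.

Choose $\delta=T/N$, and take the noise of Lemma 7. On $[t_l,t_{l+1})$, the delayed control $\Theta_\delta\tilde\alpha^n$ depends only on $\mathcal F^n_{t_l}\subset\mathcal F_{t_l}$. Extended by $(e_1,0)$ after $T$, it is admissible for the limit problem. Thus
$$V_{\circ,T}\le EJ_T(Z,\Theta_\delta\tilde\alpha^n).$$

Put $\zeta^n=\|Z-\Theta_\delta(Z^n+\mathcal E^n)\|_{p,T}$. By Lemmas 5–7 and continuity of translation in $L^p$,
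$$\lim_{\delta\to0}\limsup_nP(\zeta^n>b)=0\qquad\text{for every }b>0.$$
On the event $\{Y^n\le K,\ \zeta^n\le b\}$, Lemma 2(iii) and (iv) give, for every $\varepsilon'>0$,
$$J_T(Z,\Theta_\delta\tilde\alpha^n)\le\int_0^Te^{-\gamma t}L(\hat\Phi^n,\hat\Psi^n)\,dt+\delta L(0)+\varepsilon'(1+K+\|Z\|_{p,T}^p)+c_{\varepsilon',T}\,b^p.$$

On the complement, use $J_T\le c_T(1+K+\|Z\|^p_{p,T})$. The law of $Z$ is fixed, and its norm has all moments. By the Cauchy–Schwarz inequality, the event $\{Y^n>K\}$ contributes at most $c_T\sqrt\varepsilon$ to the expectation. The contribution of $\{\zeta^n>b\}$ vanishes as $n\to\infty$ and then $\delta\to0$.

Next let $b\to0$ and then $\varepsilon'\to0$. We obtain $V_{\circ,T}\le C+c_T\sqrt\varepsilon$. Since $\varepsilon$ is arbitrary, Lemma 3(i) gives $V_\circ\le C$.

*The upper bound.* Fix $\varepsilon>0$. By Lemma 3(ii), there is an admissible control with $|w|\le\bar w$ and cost at most $V_\circ+\varepsilon$. In the work-conserving case $\bar w=0$. By (10), Lemma 4(ii) and Hölder's inequality, we can choose $T$ so that every review policy with $|w|\le\bar w$ has cost at most $\varepsilon$ after time $T$, for all $n$.

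Approximate the chosen control in measure on $[0,T]$ by averaging it over the preceding grid interval and rounding to a finite set. By Lemma 2, this gives a finite set $\mathbb A$, with $|w|\le\bar w$ on $\mathbb A$, and an $\mathbb A$-valued control $\alpha$ such that
$$EJ_T(Z,\alpha)\le V_\circ+2\varepsilon.$$
The control $\alpha$ is constant and $\mathcal F_{t_l}$-measurable on each $[t_l,t_{l+1})$. This remains true when the grid is refined.

By Lemmas 2(iii), 4(i) and 6, we can refine the grid so that both
$$E|J_T(Z,\alpha)-J_T(z+\Gamma\xi,\alpha)|\le\varepsilon$$
and
$$\limsup_nE|J_T(Z^n,\alpha^n)-J_T(z+\Gamma\xi^n,\alpha^n)|\le\varepsilon,\tag{18}$$
where $\alpha^n$ now comes from the review policy with these parameters. There is no circularity here, because the bounds in Lemmas 4(i) and 6 do not depend on the SCPs.

Each $\xi_{l+1}$ is independent of $\mathcal F_{t_l}$. Backward induction in (9) therefore gives
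$$\mathcal V_0\le EJ_T(z+\Gamma\xi,\alpha)\le V_\circ+3\varepsilon.$$

The functions $\mathcal V_l$ are continuous in $x$ and bounded by $c(1+|x|^p)$. The vectors $\xi_l^n$ are bounded in $L^q$. Using the coupling of Lemma 7, and then the choice of $\alpha_l^n$,
$$\begin{aligned}
E\mathcal V_{l+1}(\xi_1^n,\dots,\xi^n_{l+1};\alpha_0^n,\dots,\alpha_l^n)
&=E\mathcal V_{l+1}(\xi_1^n,\dots,\xi_l^n,\xi_{l+1};\alpha_0^n,\dots,\alpha_l^n)+o(1)\\
&=E\mathcal V_l(\xi_1^n,\dots,\xi_l^n;\alpha_0^n,\dots,\alpha_{l-1}^n)+o(1).
\end{aligned}$$
Hence $EJ_T(z+\Gamma\xi^n,\alpha^n)\to\mathcal V_0$.

By (15), the target solves (7) with control $\alpha^n$ and input $Z^n+\mathcal E^n+\mathcal K(\hat\Phi^n-\Phi^*)$. Lemmas 2(ii) and 8 give
$$\|(\hat\Phi^n,\hat\Psi^n)-\mathcal S(Z^n,\alpha^n)\|_{p,T}\to0\quad\text{in probability}.$$
Both terms are bounded in $L^q(\Omega\times[0,T])$, so the convergence also holds in $p$th mean. By (3), the expected cost on $[0,T]$ is $EJ_T(Z^n,\alpha^n)+o(1)$. Adding the cost after $T$ and using (18),
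$$\limsup_nC^n\le\mathcal V_0+2\varepsilon\le V_\circ+5\varepsilon.$$
Together with the lower bound, this proves (i) and (ii). A diagonal argument gives the final assertion. □

PROOF OF THEOREM 2(iii). Take $k=1$, Poisson arrivals and no abandonment. Let $G^n=G$ be a proper mixture of two distinct exponential laws. Write $I(f)=\int_0^\infty e^{-\gamma t}f\,dt$ and
$$\kappa=\gamma I(\bar G)=1-\int e^{-\gamma s}G(ds).$$

Every admissible system satisfies $\Phi\ge Z+G*\Phi$. Hence $V\ge I(z)/\kappa$.

Now replace $z$ by some $z'\ge0$, keeping the noise $Z-z$. The work-conserving system satisfies $\Phi\le z'+|Z-z|+G*\Phi$. Its cost is at most $(I(z')+c_0)/\kappa$, where $c_0=EI(|Z-z|)$ does not depend on the initial data.

Fix $a>0$ and put $\chi(t)=\bar G(a+t)/\bar G(a)$. The hazard rate of $G$ is strictly decreasing, so $I(\chi)>I(\bar G)$. Choose $b$ with $b(I(\chi)-I(\bar G))>c_0$. By Remark 1, with $\psi=0$ and $\phi,\hat\lambda$ large, there are data with $z\ge b$.

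Mark $\lfloor b\sqrt n\rfloor$ of the customers initially in service, with ages tending uniformly to $a$. Serve without idling, and give the marked customers the lowest preemptive priority. The unmarked customers then form a nonpreemptive work-conserving system with $z'=z-b\chi\ge0$, to which Theorem 1(i) applies. The marked customers add at most $b/\gamma=bI(\bar G)/\kappa$ to the cost. Therefore
$$\limsup_nC^n\le\frac{I(z)-bI(\chi)+c_0+bI(\bar G)}{\kappa}<\frac{I(z)}\kappa\le V.\qquad\square$$

## 5. Further research

1. *Preemption.* Theorem 2(iii) shows that preemptive scheduling with general service times is a different problem. We have not identified its limit. Its control should specify the ages of the interrupted customers as well as their classes.
2. *Noncoercive costs.* For policies that idle, we use (4) to exclude queues of order $n$ and to truncate the horizon. We do not know the limit without such a condition.
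3. *Rates and computation.* Our proof gives no rate of convergence, and the dimension of (9) grows with $N$. It is natural to ask for an analogue of the gap estimate in [2], and for numerical methods like those of [3] in the phase-type case.
4. *Other models.* Long-run average costs and several server pools remain to be treated.

## Appendix

ADMISSIBILITY OF HISTORY-DEPENDENT RULES. Suppose that decisions are measurable functions of the observed history and of an independent random seed. The history up to time $t$ is unchanged by any of the following operations:

- changing the service time of a customer who has not started service before $t$;
- replacing the service time of a customer in service by another value exceeding its age;
- replacing the patience of a customer who has not abandoned by another value exceeding its wait so far;
- changing interarrival times that follow the next arrival.

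In particular, $\tau_{i1},\dots,\tau_{ij}$ do not depend on $v_{ij}$, which gives Definition 1(i). Given the history and the seed, the primitives are restricted to a product set. They therefore remain independent, with the corresponding conditioned laws. This gives Definition 1(ii), and the usual formula for the compensator of a censored lifetime gives (iii). The jumps of $R_i^{n,0}$ have size one because $F_i^n$ is continuous on $[0,x_0]$.

PROOF OF REMARK 1. Take $\Phi_i^{0,n}=\lfloor\phi_i\sqrt n\rfloor$, and put $\lfloor n\rho_i+\psi_i\sqrt n\rfloor$ class-$i$ customers in service. Divide $G_i^e$ into that many consecutive intervals of equal mass. Draw one age from each interval, independently, according to $G_i^e$ conditioned on it. For every outcome, the empirical age measures have the required limit.

For fixed $t$, the function $a\mapsto\bar G_i(a+t)/\bar G_i(a)$ is bounded and almost everywhere continuous. Its integral against $G_i^e$ is $\bar G_i^e(t)$. Hence $Ez^n\to z$ uniformly, and the variance of $z^n(t)$ tends to zero. By Burkholder's inequality, all moments of $z^n(t)$ are bounded uniformly in $n$ and $t$. So $E\|z^n-z\|^q_{\mathbb L^q}\to0$, and for each $n$ we may fix an outcome at which this norm is at most its mean. □
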